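\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Berk}{\mathbf{P}^1_K}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{The Fixed Point Index and the Number of Components
  of the Fixed Locus on the Berkovich Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Faber and Patra proved that in residue characteristic $p>0$, the fixed
  locus of a rational function of degree $d$ on the Berkovich projective
  line has at most $d+\lfloor d/p\rfloor+1$ connected components. We give a
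  short proof in which classical fixed points are weighted by their
  holomorphic index. The indices in a compressive domain add up to $1$
  modulo the maximal ideal, so such a domain contains a non-repelling
  classical fixed point. The same computation explains the appearance of
  $p$ in the bound. The proof requires neither a structure theory for the
  fixed locus nor potential theory.
\end{abstract}


\section{Introduction}

Fix a complete algebraically closed field $K$ whose absolute value is
nontrivial and nonarchimedean, and let $p\ge 0$ be its residue
characteristic. A rational function $f\in K(z)$ of degree $d\ge1$ acts on
the Berkovich projective line $\Berk$, with fixed locus
\[
  \Fix(f)=\{x\in\Berk : f(x)=x\}.
\]
Unless $f$ is the identity, at most $d+1$ of these points are classical,
that is, lie in $\PP^1(K)$. To bound the number of connected components of
$\Fix(f)$, one therefore has to bound the number of \textbf{hyperbolic
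components}, those with no classical point. Faber and Patra showed that
there are none if $p=0$ or $p>d$ \cite{FP1}, and at most $d/p$ otherwise
\cite{FP2}.

The aim of this article is to prove their bound directly from textbook
facts about $\Berk$. We keep their notion of a compressive domain and their
plan of cutting the line along the hyperbolic components. What changes is
that a classical fixed point is counted with its index, the residue of
$dz/(z-f(z))$, instead of its multiplicity. There are three steps.
\begin{enumerate}
  \item By Cauchy's estimate, the indices in a critically fixed direction
    sum to $1$ modulo the maximal ideal, and those in a non-fixed direction
    sum to $0$ (Lemma~\ref{lem:disk}).
  \item All the indices together sum to $1$. It follows that a compressive
    domain contains a classical fixed point (Theorem~A) and, after a count
    of zeros and poles, that a hyperbolic component has at least $p+1$
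    critically fixed directions (Lemma~\ref{lem:many}).
  \item Cutting along $s$ hyperbolic components then leaves at least $ps+1$
    compressive domains (Proposition~\ref{prop:cut}), so $ps+1\le d+1$.
\end{enumerate}


\subsection{Results}

The identity map has connected fixed locus, and we exclude it from now on.

A \textbf{direction} at $x\in\Berk$ is a connected component of
$\Berk\smallsetminus\{x\}$. If $x$ is a type~II fixed point, a direction at
$x$ is \textbf{critically fixed} if the tangent map $T_xf$ fixes it with
multiplicity at least~$2$.

\begin{definition}[Faber--Patra]
  \label{def:compressive}
  Let $U=B_1\cap\dots\cap B_n$ be a nonempty intersection of directions at
  type~II points, written so that no $B_i$ contains another. We call the
  $B_i$ the \textbf{inward directions} of $U$. If each of them is a
  critically fixed direction at a fixed point of $f$, then $U$ is a
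  \textbf{compressive domain}. The case $n=0$, $U=\Berk$, is included.
\end{definition}

The definition in \cite{FP2} also allows boundary points of type~III. This
makes no difference, as such points have no critically fixed direction.

\begin{theoremA}
  Let $U$ be a compressive domain for $f$, and let $\iota(U)\in K$ be the
  sum of the indices of the classical fixed points in $U$. Then
  $|\iota(U)-1|<1$. In particular, $U$ contains a classical fixed point
  that is not repelling.
\end{theoremA}

That $U$ contains some classical fixed point is \cite[Thm.~C]{FP2}. The
proof there combines a fixed point theorem for metric trees, two
identification lemmas and a finiteness theorem of Rumely \cite{Rumely}, and
the counting formula \cite[Thm.~A]{FP1}. Faber and Patra also count the
classical fixed points in $U$ with multiplicity, by subtracting those in the
complementary disks. The answer involves surplus multiplicities and is not
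visibly positive. We make the same subtraction with indices, and the surplus
multiplicities do not appear. The index and its sum formula are classical
\cite[\S12]{Milnor}. For $U=\Berk$, our argument is Benedetto's proof that a
nonarchimedean rational function has a non-repelling fixed point; see
\cite[Ch.~4]{Benedetto} or \cite[Ch.~5]{Silverman}.

\begin{theoremB}[Faber--Patra]
  Let $f\in K(z)$ have degree $d\ge1$. If $p=0$, then $\Fix(f)$ has no
  hyperbolic component and at most $d+1$ components. If $p>0$, then it has
  at most $\lfloor d/p\rfloor$ hyperbolic components, and at most
  \[
    d+\left\lfloor\frac dp\right\rfloor+1
  \]
  components in all.
\end{theoremB}

The case $0<p\le d$ is \cite[Thm.~D]{FP2}, and the other cases are
\cite[Thm.~B]{FP1}. Maps with potential good reduction were treated earlier
by Patra \cite{Patra}. Besides the fixed point theorem, the proof in
\cite{FP2} uses a description of each hyperbolic component as a finite tree
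and a congruence for its local degrees \cite[Props.~7.1 and~7.4]{FP1}. We
never need to know the shape of a hyperbolic component, because we work only
with its complement.

Another route to Theorem~B is available through work of Bottiglione
\cite{Bottiglione}. He shows by potential theory that the integers
$1+\sum_{x\in X}(\deg_f(x)-1)$ add up to $d$ as $X$ runs over the components
of $\Fix(f)$ with no attracting point. For hyperbolic $X$, this integer is a
multiple of $p$ by \cite[Prop.~7.4]{FP1}. We use neither result.

The bounds are sharp \cite[\S5]{FP2}. Section~\ref{sec:examples} checks this
with a shorter variant of Faber and Patra's examples. Their formula for the
crucial weight \cite[Thm.~E]{FP2} plays no part in the bound, and we do not
treat it.


\subsection{Notation and conventions}

Let $\cO$ be the valuation ring of $K$ and $\tilde K$ its residue field. For
$a,b\in K$, the notation $a\equiv b$ means $|a-b|<1$. For $t>0$, the point
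$\zeta_{0,t}$ is the multiplicative norm $|\cdot|_t$ on $K(z)$ with
$|z-a|_t=\max(t,|a|)$. Thus $|f|_t$ is the value of $|z|$ at
$f(\zeta_{0,t})$. The directions at the Gauss point $\zeta_{0,1}$ are the
residue classes $D_\alpha$, for $\alpha\in\PP^1(\tilde K)$.

A function $g\in K(z)$ with $|g|_1=1$ has a nonzero reduction
$\tilde g\in\tilde K(z)$, and
\begin{align}
  |g|_t&=t^{\ord_0\tilde g}
    &&\text{for $t<1$ close to $1$,} \label{eq:slope}\\
  \sum_{a\in D_\alpha\cap\PP^1(K)}\ord_a g&=\ord_\alpha\tilde g
    &&\text{for $\alpha\in\PP^1(\tilde K)$.} \label{eq:order}
\end{align}
Indeed, both formulas are clear for units of $\cO$, for $z-a$ with
$|a|\le1$, and for $1-z/a$ with $|a|>1$, and $g$ is a product of such
functions and their inverses.

We use the following standard facts from \cite{BR}. The first two are in
Chapters~2 and~9 and Appendix~B, and the third is Lemma~10.80.
\begin{itemize}
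  \item[(F1)] The space $\Berk$ is Hausdorff and uniquely arcwise
    connected. A subset is connected if and only if it contains the arc
    between any two of its points. Directions are open, and two arcs from
    $x$ into the same direction share an initial arc.
  \item[(F2)] Let $B$ be a direction at a non-classical fixed point $x$.
    Then $f$ maps any short enough arc from $x$ into $B$ homeomorphically
    onto an arc from $x$ into $T_xf(B)$, multiplying path distances by a
    positive integer $m(B)\le\deg_f(x)$. If $x$ is the Gauss point, then
    $|f|_1=1$, the reduction $\tilde f$ is nonconstant,
    $T_xf(D_\alpha)=D_{\tilde f(\alpha)}$, and $m(D_\alpha)$ is the
    multiplicity of $\tilde f$ at $\alpha$.
  \item[(F3)] A fixed point of type~III or~IV has local degree~$1$.
\end{itemize}
In the setting of (F2), we say $B$ is \textbf{moved} if $T_xf(B)\ne B$.

Finally, let $U=\bigcap B_i$ be any intersection as in
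Definition~\ref{def:compressive}, with $B_i$ a direction at $x_i$. For
$i\ne j$ we have $x_i\in B_j$, since otherwise the connected set $B_j$,
which meets $B_i$, would lie in $B_i$. Hence $U$ contains every short enough
arc $(x_i,y]\subset B_i$. Moreover, $\Berk\smallsetminus B_i$ is connected,
contains $x_i$ and omits $x_j$, so it lies in $B_j$. Thus the complements of
the inward directions are pairwise disjoint.


\section{An index theorem for compressive domains}
\label{sec:index}

In this section we compute the index of a direction and deduce Theorem~A.

Define the \textbf{index} of $f$ at a classical point by
\[
  \iota(a)=\Res_a\frac{dz}{z-f(z)}\quad(a\in K),
  \qquad
  \iota(\infty)=1+\Res_\infty\frac{dz}{z-f(z)}.
\]
Only finitely many indices are nonzero. For $S\subset\Berk$, let $\iota(S)$
be the sum of the indices at the classical points of $S$. The next lemma is
well known; we include a proof that covers every characteristic and multiple
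fixed points.

\begin{lemma}
  \label{lem:index}
  The index does not depend on the coordinate, and $\iota(\Berk)=1$. If a
  classical point $a$ is not fixed, or is fixed and repelling, then
  $\iota(a)\equiv0$.
\end{lemma}

\begin{proof}
  An affine change of coordinate preserves the form $dz/(z-f(z))$. In the
  coordinate $w=1/z$, the map becomes $F(w)=1/f(1/w)$, and
  \[
    \frac{dw}{w-F(w)}=\frac{dz}{z-f(z)}-\frac{dz}{z}.
  \]
  The last term lowers the residue by $1$ at $w=\infty$ and raises it by
  $1$ at $z=\infty$, so all indices are unchanged. These coordinate changes
  generate $\mathrm{PGL}_2(K)$. The residue theorem gives $\iota(\Berk)=1$.

  For the last claim we may assume $a\ne\infty$. If $f(a)\ne a$, the form
  is regular at $a$. If $a$ is fixed with multiplier $\lambda$ and
  $|\lambda|>1$, then $\iota(a)=1/(1-\lambda)\equiv0$.
\end{proof}

\begin{lemma}
  \label{lem:disk}
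  Let $B$ be a direction at a type~II fixed point. Then $\iota(B)\equiv1$
  if $B$ is critically fixed, and $\iota(B)\equiv0$ if $B$ is moved.
\end{lemma}

\begin{proof}
  We first recall Cauchy's estimate. Given $h\in K(z)$, let $\sum c_nz^n$
  be its Laurent expansion on an annulus $t_0<|z|<1$ free of poles.
  Expanding the partial fractions of $h$ shows that $c_{-1}$ is the sum of
  the residues of $h\,dz$ in the open unit disk. Since
  $|h|_t=\max_n|c_n|t^n$, we obtain
  \begin{equation}
    \label{eq:cauchy}
    \Big|\sum_{|a|<1}\Res_a h\,dz\Big|\le t\,|h|_t
    \qquad (t_0<t<1).
  \end{equation}

  Now choose the coordinate so that the fixed point is $\zeta_{0,1}$ and
  $B=D_0$. Put $e=\ord_0\tilde f$, and take $t<1$ close to $1$, so that
  $|f|_t=t^e$ by \eqref{eq:slope}.

  If $B$ is moved, then $e\le0$ and $|z-f|_t=t^e$. The function $h=1/(z-f)$
  has $t|h|_t=t^{1-e}<1$, so \eqref{eq:cauchy} gives $\iota(B)\equiv0$.

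  If $B$ is critically fixed, then $e\ge2$ and $|z-f|_t=t$. The function
  \[
    h=\frac1{z-f}-\frac1z=\frac{f}{z(z-f)}
  \]
  has $t|h|_t=t^{e-1}<1$, so \eqref{eq:cauchy} gives $\iota(B)-1\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
  Let $B_1,\dots,B_n$ be the inward directions of $U$. Their complements
  are pairwise disjoint, so Lemmas~\ref{lem:index} and~\ref{lem:disk} give
  \[
    \iota(U)=1-\sum_{i=1}^n\big(1-\iota(B_i)\big)\equiv1.
  \]
  Hence some classical point $a\in U$ has $\iota(a)\not\equiv0$. By
  Lemma~\ref{lem:index}, it is fixed and not repelling.
\end{proof}


\section{Counting hyperbolic components}
\label{sec:hyperbolic}

We now apply Lemma~\ref{lem:disk} to the complement of a hyperbolic
component $X$, and then prove Theorem~B.

Call a connected component of $\Berk\smallsetminus X$ an \textbf{exit} of
$X$. As $X$ is hyperbolic, every classical point lies in exactly one exit.

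\begin{lemma}
  \label{lem:exit}
  Each exit of $X$ is a direction at a type~II point of $X$, and it is
  either critically fixed or moved.
\end{lemma}

\begin{proof}
  The set $X$ is closed and connected. Given $y\notin X$, follow an arc
  from $y$ to $X$, and let $x$ be the first point of $X$ on it. The
  direction $B$ at $x$ containing $y$ misses $X$, for otherwise $X$ would
  contain an initial arc of $[x,y]$ by (F1). So $B$ is the exit containing
  $y$.

  We cannot have both $T_xf(B)=B$ and $m(B)=1$: by (F2), a short arc from
  $x$ into $B$ would then be fixed pointwise and would lie in $X$. So it
  suffices to show that both conditions hold when $x$ has type~III or~IV.
  The second holds by (F3). The first is clear for type~IV, where there is
  only one direction. For type~III, take $x=\zeta_{0,r}$ with
  $r\notin|K^\times|$. No zero or pole of $f$ has absolute value $r$, so
  $|f|_t=|c|t^n$ for $t$ near $r$, with $c\in K^\times$ and
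  $n\in\mathbb Z$. As $|K^\times|$ is divisible, the equation $|c|r^n=r$
  forces $n=1$ and $|c|=1$. Thus $|f|_t=t$ near $r$, and both directions at
  $x$ are fixed.
\end{proof}

The inequality in the next lemma is due to Faber and Patra \cite[\S3]{FP2},
who derive it from their structure theory. We obtain it from the fact that
the indices sum to $1$ and the orders of $z-f(z)$ sum to $0$.

\begin{lemma}
  \label{lem:many}
  Let $N$ be the number of critically fixed exits of a hyperbolic component
  $X$. Then $p>0$ and $p+1\le N<\infty$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:disk}, each critically fixed exit contains a point of
  nonzero index, so $N$ is finite. Summing over all exits $B$ gives
  \[
    1=\iota(\Berk)=\sum_B\iota(B)\equiv N.
  \]
  Thus $N-1\in p\mathbb Z$. Since $N\ge0$, it remains only to rule out
  $N=1$.

  Suppose $N=1$, and choose the coordinate so that $\infty$ lies in the
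  critically fixed exit. For each exit $B$, put
  \[
    \nu(B)=\sum_{a\in B\cap\PP^1(K)}\ord_a\big(z-f(z)\big).
  \]
  A nonzero rational function has as many zeros as poles, so
  $\sum_B\nu(B)=0$.

  To compute a given $\nu(B)$, move the boundary point of $B$ to the Gauss
  point by an affine change of coordinate. This fixes $\infty$ and only
  multiplies the function $z-f(z)$ by a constant, so it does not affect
  $\nu(B)$. Now $B=D_\alpha$ for some $\alpha$. By Lemma~\ref{lem:exit},
  $\tilde f$ is not the identity, so \eqref{eq:order} gives
  \[
    \nu(B)=\ord_\alpha\big(z-\tilde f(z)\big).
  \]
  If $B$ is the critically fixed exit, then $\alpha=\infty$ is a pole of
  $\tilde f$ of order at least $2$, and $\nu(B)\le-2$. For any other exit,
  $\alpha\ne\infty$ and $\tilde f(\alpha)\ne\alpha$, so $\nu(B)\le0$. This
  contradicts $\sum_B\nu(B)=0$.
\end{proof}

The last step is purely combinatorial. It adapts the cutting argument of
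\cite[\S3]{FP2}.

\begin{proposition}
  \label{prop:cut}
  Suppose a compressive domain $U$ contains distinct hyperbolic components
  $X_1,\dots,X_s$. Then $U$ contains $ps+1$ pairwise disjoint compressive
  domains, and hence at least $ps+1$ distinct non-repelling classical fixed
  points.
\end{proposition}

\begin{proof}
  The second assertion follows from the first by Theorem~A, and the first
  is trivial for $s=0$. Assume $s\ge1$.

  A \textbf{cell} is a nonempty set $U\cap B_1\cap\dots\cap B_s$, where
  $B_i$ is an exit of $X_i$. The cells are connected by (F1), and they
  partition $U\smallsetminus\bigcup X_i$. If $B$ is an exit of $X_i$ at the
  point $x$, then a short arc $(x,y]\subset B$ lies in $U$ and misses every
  $X_j$. It therefore lies in a single cell, and we say that $B$
  \textbf{opens into} this cell.

  Consider the finitely many cells into which a critically fixed exit of
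  some $X_i$ opens. Suppose $c$ of them are compressive and $b$ are not.
  For each of the latter, choose an inward direction that is not critically
  fixed. It cannot be an inward direction of $U$, so it is an exit of some
  $X_i$, and it opens into the cell for which it was chosen.

  Form a bipartite graph whose vertices are $X_1,\dots,X_s$ and these $b+c$
  cells. For each critically fixed or chosen exit of $X_i$, draw an edge
  from $X_i$ to the cell into which that exit opens. By
  Lemma~\ref{lem:many}, there are at least $(p+1)s+b$ edges.

  This graph has no cycle, not even a double edge. Indeed, a cycle would
  pass through some $X_i$ along two different exits. The union of its other
  vertices would be a connected subset of $\Berk\smallsetminus X_i$ meeting
  both exits, which is impossible. A nonempty finite forest has fewer edges
  than vertices, so
  \[
    (p+1)s+b\le s+b+c-1.
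  \]
  That is, $c\ge ps+1$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
  There are at most $d+1$ classical fixed points, and hence at most $d+1$
  components that are not hyperbolic. If $p=0$, there are no others by
  Lemma~\ref{lem:many}. If $p>0$, apply Proposition~\ref{prop:cut} to
  $U=\Berk$ and any finite collection of $s$ hyperbolic components. It
  gives $ps+1\le d+1$. So there are at most $\lfloor d/p\rfloor$ hyperbolic
  components.
\end{proof}


\section{Examples attaining the bound}
\label{sec:examples}

We close by checking that polynomials attain the bounds in Theorem~B for
every $K$ and every $d\ge2$. As in \cite[\S5]{FP2}, we arrange for the
reduction to be the $p$-th power map at $\lfloor d/p\rfloor$ points. Placing
these points in distinct residue classes, rather than at different scales,
shortens the calculation.

Put $m=\lfloor d/p\rfloor$ if $p>0$ and $m=0$ if $p=0$, and let $r=d-mp$.
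Choose $b_1,\dots,b_{m+r}\in\cO$ with distinct reductions, and $c\in K$ with
$|c|>1$. For $j\le m$, choose $y_j\in K$ such that
\[
  c\,y_j^{p-1}\prod_{\substack{i\le m\\ i\ne j}}(b_j-b_i)^p
  \prod_{i>m}(b_j-b_i)=1.
\]
Then $0<|y_j|<1$. Define a polynomial of degree $d$ by
\[
  f(z)=z+c\prod_{i\le m}\Big[(z-b_i)^p-y_i^{p-1}(z-b_i)\Big]
  \prod_{i>m}(z-b_i).
\]

The fixed point $\infty$ is attracting. For $j>m$, the fixed point $b_j$ is
repelling, since $|f'(b_j)|=|c|$. For $j\le m$, in the coordinate
$w=(z-b_j)/y_j$ the map becomes
\[
  w+(w^p-w)H_j(w),\qquad H_j\in\cO[w],\quad \tilde H_j=1.
\]
Its reduction is $w^p$. Hence the $p$ roots of $w^p-w$ are attracting fixed
points, and the type~II point $\zeta_{b_j,|y_j|}$ is fixed, with
multiplicity $p$ in every direction.

We have found $1+r+mp=d+1$ classical fixed points and $m$ fixed points of
type~II. No arc of fixed points starts at any of them. For the type~II
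points this follows from (F2). For a classical one, move it to $0$; as it is
attracting or repelling, $|f|_t\ne t$ for all small $t>0$. So each of these
$d+m+1$ points is a component of $\Fix(f)$.


\begin{thebibliography}{FP26b}

\bibitem[BR10]{BR}
M.~Baker and R.~Rumely,
\emph{Potential theory and dynamics on the Berkovich projective line},
Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem[Ben19]{Benedetto}
R.~L. Benedetto,
\emph{Dynamics in one non-archimedean variable},
Grad. Stud. Math. 198, Amer. Math. Soc., 2019.

\bibitem[Bot26]{Bottiglione}
L.~Bottiglione,
\emph{Counting non-attracting subtrees and the equidistribution of repelling
points}, arXiv:2608.14200, 2026.

\bibitem[FP26a]{FP1}
X.~Faber and N.~Patra,
\emph{Structure of the components of the fixed locus of a self-map of the
Berkovich line}, arXiv:2603.27047, 2026.

\bibitem[FP26b]{FP2}
X.~Faber and N.~Patra,
\emph{Compressive domains and a bound for the number of components of the
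fixed locus of a self-map of the Berkovich line}, arXiv:2608.14545, 2026.

\bibitem[Mil06]{Milnor}
J.~Milnor,
\emph{Dynamics in one complex variable}, 3rd ed.,
Ann. of Math. Stud. 160, Princeton Univ. Press, 2006.

\bibitem[Pat25]{Patra}
N.~Patra,
\emph{Connected components of Berkovich fixed locus: Potential good
reduction}, arXiv:2508.07156, 2025.

\bibitem[Rum17]{Rumely}
R.~Rumely,
\emph{A new equivariant in nonarchimedean dynamics},
Algebra Number Theory \textbf{11} (2017), no.~4, 841--884.

\bibitem[Sil07]{Silverman}
J.~H. Silverman,
\emph{The arithmetic of dynamical systems},
Grad. Texts in Math. 241, Springer, 2007.

\end{thebibliography}

\end{document}
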